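\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal hyperplane tessellations of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Plan and Vershynin proved that $O(\delta^{-6}w(K)^2)$ random hyperplanes give a $\delta$-uniform tessellation of a set $K\subseteq S^{n-1}$ of Gaussian mean width $w(K)$. We study the best arrangement for a given set. For every convex $K$ of diameter at most $1$, we give a formula for the minimal number of hyperplanes in terms of packing numbers at two scales. It is exact up to a power of $\log(1/\delta)$ and a term that depends only on the structure of $K$ below the scale $\delta$. Our arrangements consist of families of parallel hyperplanes, and they can beat independent hyperplanes by a power of $\delta$. In particular, up to logarithmic factors, $\min\{\delta^{-3}w(K)^2,\ \delta^{-2+3/(n+1)}\sqrt n\,w(K)\}$ hyperplanes suffice for every set of diameter at most $1/2$. This bound is optimal for all values of the dimension, the width and the accuracy.
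\end{abstract}

\maketitle

\section{Introduction}

An arrangement of hyperplanes lets one estimate the distance between two points by counting the hyperplanes that pass between them. We look for the smallest arrangement that makes this estimate accurate throughout a given set $K\subseteq S^{n-1}$.

Let $d(x,y)$ be the angle between $x,y\in S^{n-1}$ divided by $\pi$. For hyperplanes with normals $a_1,\dots,a_m$, let $d_A(x,y)$ be the proportion of the indices $i$ with $\sign\ip{a_i}{x}\ne\sign\ip{a_i}{y}$, where $\sign 0=1$.

\begin{definition}[Uniform tessellation \cite{PV}]
The arrangement is a {\em $\delta$-uniform tessellation} of $K$ if $|d_A(x,y)-d(x,y)|\le\delta$ for all $x,y\in K$. The least size $m\ge1$ of such an arrangement is denoted by $m(K,\delta)$.
\end{definition}

The main theorem of Plan and Vershynin \cite{PV} gives
\begin{equation}\label{eq:PV}
m(K,\delta)\le C\delta^{-6}w(K)^2,\qquad\text{where } w(K)=\E\sup_{x\in K}|\ip gx|
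\end{equation}
and $g$ is a standard Gaussian vector. Their hyperplanes are independent and Haar distributed, and later work sharpened the analysis of such hyperplanes (see Section~\ref{s:related}). Here we adapt the hyperplanes to $K$, and we prove lower bounds that apply to all arrangements.

Let $N(R,\e)$ be the largest number of points of $K$ whose pairwise Euclidean distances all lie in $[\e,R]$. Define
\begin{equation}\label{eq:M}
M(K,\delta)=\frac1{\delta^2}\,\sup_{4\delta\le\e\le R}\ \frac{\e^{3/2}}{R^{1/2}}\,\log_+\frac{N(R,\e)}{(\e/\delta)^2}.
\end{equation}
This quantity ignores the scales below $4\delta$. We measure those by the local mean width
$$
w_\delta(K)=\sup_{z\in K}w\big((K-z)\cap4\delta B_2^n\big).
$$
A subset of the sphere is {\em convex} if it is cut out by a closed convex cone. Throughout, $n\ge2$, diameters are Euclidean, and $\delta$ is smaller than a suitable absolute constant. We write $X\la Y$ if $X\le\log^C(1/\delta)\,Y$ with an absolute constant $C$, and $X\approx Y$ if $X\la Y\la X$.

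\begin{theorem}[Optimal tessellations]\label{thm:main}
Let $K\subset S^{n-1}$ be convex, with $4\delta\le\diam K\le1$. Then
$$
M(K,\delta)\ \la\ m(K,\delta)\ \la\ M(K,\delta)+\delta^{-3}w_\delta(K)^2 .
$$
\end{theorem}

Neither bound involves the ambient dimension. We discuss the last term in Section~\ref{s:optimality}.

\subsection{Random tessellations}

When the upper bound exceeds $\delta^{-2}$, independent hyperplanes attain it and no assumption on $K$ is needed. This is the easy part of the argument.

\begin{theorem}[Random tessellations]\label{thm:random}
Let $K\subseteq S^{n-1}$ be arbitrary, and let
$$
m\ge\log^C(1/\delta)\,\big(\delta^{-2}+M(K,\delta)+\delta^{-3}w_\delta(K)^2\big).
$$
Then $m$ independent Haar distributed hyperplanes form a $\delta$-uniform tessellation of $K$ with probability at least $1-2\exp(-c\delta^2m)$.
\end{theorem}

By Sudakov's inequality, the sum in parentheses is at most $C\delta^{-3}w(K)^2$. Thus both theorems improve \eqref{eq:PV}. Independent hyperplanes need $m\ge c\delta^{-2}$ even for one pair of points at distance $1$, while Theorem~\ref{thm:main} goes below this barrier.

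\subsection{Spherical caps}

\begin{corollary}[Caps]\label{cor:caps}
Let $K\subset S^{n-1}$ be a cap of Euclidean radius $r$, where $C\delta\le r\le1/2$. Then
$$
m(K,\delta)\approx\frac{nr}{\delta^2}\Big(\frac\delta r\Big)^{3/(n+1)}.
$$
\end{corollary}

For the whole sphere in a fixed dimension, Bilyk and Lacey \cite{BL1} showed that $m(S^{n-1},\delta)$ is of order $\delta^{-2+2/n}$ up to a logarithm. So for $n\ge3$ a cap needs polynomially fewer hyperplanes than the sphere. On $S^2$, for example, independent hyperplanes need $\delta^{-2}$, the best arrangement for the sphere needs $\delta^{-4/3}$, and the best arrangement for a cap needs $\delta^{-5/4}$.

\subsection{Bounds in terms of mean width}

\begin{corollary}[Mean width]\label{cor:width}
Every set $K\subset S^{n-1}$ with $\diam K\le1/2$ satisfies
$$
m(K,\delta)\la\min\big\{\delta^{-3}w(K)^2,\ \delta^{-2+3/(n+1)}\sqrt n\,w(K)\big\}.
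$$
Conversely, for all $n$, $\delta$ and $1\le w\le\sqrt n$ there is such a set with $w(K)\le2w$ and $m(K,\delta)\ga\min\{\delta^{-3}w^2,\ \delta^{-2+3/(n+1)}\sqrt n\,w\}$.
\end{corollary}

\subsection{Optimality}\label{s:optimality}

Since $w_\delta(K)\le4\delta\sqrt n$, Theorem~\ref{thm:main} gives $m(K,\delta)\approx M(K,\delta)$ whenever $n\la\delta M(K,\delta)$. In general, the term with $w_\delta(K)$ can be neither removed from the upper bound nor added to the lower bound (Remark~\ref{rem:examples}). It becomes exact once we rule out growth faster than $\delta^{-3}$.

\begin{corollary}[Regularized form]\label{cor:reg}
Under the assumptions of Theorem~\ref{thm:main}, the quantities
$$
m^*=\sup_{\delta/\sqrt n\le\delta'\le\delta}(\delta'/\delta)^3\,m(K,\delta')
\qquad\text{and}\qquad M(K,\delta)+\delta^{-3}w_\delta(K)^2
$$
agree up to a factor $\log^C(n/\delta)$.
\end{corollary}

Plan and Vershynin \cite[Section~1.7]{PV} conjectured that $cw(K)^2\le\sup_\delta\delta^2m(K,\delta)\le Cw(K)^2$. The second inequality fails: a cap of radius $r=n^{-1/2}$ has $w(K)\le2$, while $\delta^2m(K,\delta)\ga\sqrt n$ for $\delta=cr$. The first inequality holds for every set (Remark~\ref{rem:conj}).

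We do not determine the logarithmic factors, and we have no formula for non-convex sets. Some restriction on the diameter is necessary in Theorem~\ref{thm:main}, as the sphere shows.

\subsection{Related work: random tessellations}\label{s:related}

Oymak and Recht \cite{OR} lowered the exponent in \eqref{eq:PV} to $4$. They also proved that $C\delta^{-2}\log N(2,\e)+C\delta^{-3}w((K-K)\cap\e B_2^n)^2$ Gaussian hyperplanes suffice, where $\e=c\delta/\sqrt{\log(1/\delta)}$. Dirksen, Mendelson and Stollenwerk \cite{DMS} treated randomly shifted hyperplanes in $\R^n$. Building on this, Dirksen and Strachan \cite{DS} found a subset of the sphere that requires $\delta^{-3}w(K)^2$ Gaussian hyperplanes. Our proof of Theorem~\ref{thm:random} treats small scales as in \cite{OR,DMS}. At larger scales it uses chaining in the metric $\sqrt d$, whose role was recognized in \cite{BL2}.

\subsection{Related work: discrepancy and zonotopes}

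Measuring length with a few families of parallel lines goes back to the longimeter of Steinhaus \cite{St}. Random shifts of such families are the dithering used in quantized embeddings \cite{J}. To our knowledge, the planar construction with random shifts also appears in work of Korsky on Steinerberger's related ``Buffon discrepancy'' problem.

Our choice of directions is modeled on the approximation of zonoids by zonotopes \cite{BoL,Mat}, and we reweight by partial coloring as in \cite{RR}. The lower bound uses the tensor power argument of Welch and Alon \cite{W,A}. Finite differences were used for lower bounds on discrepancy in \cite{CMS}.

\subsection{Overview of the argument}

Central projection turns $K$ into a convex subset of $\R^{n-1}$. For the upper bound we take $k$ directions and place a randomly shifted family of parallel hyperplanes across each. Every family miscounts by at most one, so for a given pair of points the total error is about $\sqrt k$. We can therefore afford $k\approx(\delta m)^2$ directions. In Section~\ref{s:upper} we choose them so that they reproduce the metric. The factor $\e^{3/2}/R^{1/2}$ in \eqref{eq:M} is the $L_2$ error of a linear approximation to $|\ip au|$ when $|u|=R$ and $u$ moves by $\e$.

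For the lower bound, in Section~\ref{s:lower}, we take high order differences of the sign vectors along short segments. These vectors are nearly orthogonal, because the metric is smooth off the diagonal. If $N(R,\e)$ is very large, a rank argument finishes the proof. Otherwise we count pairs of nearly coinciding hyperplanes in two ways. Accuracy along lines forces many such pairs, and near orthogonality permits only a few.

\subsection{Notation}

We put $L=\log(1/\delta)$ and $\log_+t=\max(0,\log t)$. The letters $C,c$ stand for positive absolute constants, and $|\cdot|$ is the Euclidean norm or the cardinality. The standard normal density and distribution function are $\varphi$ and $\Phi$. We use the inequalities of Bernstein, Chevet, Dudley, Hoeffding and Sudakov, and Gaussian concentration, in their usual forms; see \cite{V}.

\section{Proof of Theorem~\ref{thm:random} on random tessellations}\label{s:random}

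\subsection{Nets}

Call a number $\rho$ {\em admissible for $\delta$} if
$$
\rho\ge\max\big\{\delta,\ \delta^2M(K,\delta),\ w_\delta(K)^2/\delta\big\}.
$$
Any set is covered by the balls of radius $2\e$ around a maximal $2\e$-separated subset. Hence
\begin{equation}\label{eq:submult}
N(R,\e)\le N(R,2\e)\,N(4\e,\e).
\end{equation}

\begin{lemma}[Packing numbers]\label{lem:packing}
Let $\rho$ be admissible for $\delta$, and let $\e\ge4\delta$.

(a) If $\e^3\ge\rho^2R$, then $N(R,\e)\le3(\e/\delta)^2$.

(b) One has $\log N(2,\e)\le C(L^2+\rho/\e)$.

(c) If $\delta'\le\delta$, then $CL^2(\delta/\delta')\rho$ is admissible for $\delta'$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:M}, and so does the bound $\log N(4\e,\e)\le2\rho/\e+CL$. Iterating \eqref{eq:submult} gives (b). For (c), the terms of the supremum in \eqref{eq:M} with $\e\ge4\delta$ can only decrease when $\delta$ is replaced by $\delta'$. For $4\delta'\le\e<4\delta$, Sudakov's inequality in each ball of a $4\delta$-net gives
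$$
\e\log N(2,\e)\le4\delta\log N(2,4\delta)+Cw_\delta(K)^2/\e\le CL^2(\delta/\delta')\rho .
$$
Finally, $w_{\delta'}(K)\le w_\delta(K)$.
\end{proof}

Part (c), applied with $\delta'=\delta/L^C$, shows that we may lose powers of $L$ in the accuracy. So for the upper bounds it is enough to reach accuracy $\la\delta$ with at most $2\rho/\delta^2$ hyperplanes, whenever $\rho$ is admissible for $\delta$.

Fix such a $\rho$. For $j\ge0$ let $\e_j=2^{j+2}\delta$, and let $K_j$ be a maximal $\e_j$-separated subset of $K$. For $x\in K$ let $x_j$ be a nearest point of $K_j$. Then $|x_j-x_{j+1}|\le3\e_j$, and the logarithm of the number of quadruples $(x_j,x_{j+1},y_j,y_{j+1})$ is at most
\begin{equation}\label{eq:links}
C(L^2+\rho/\e_j).
\end{equation}
At most $2L$ of the sets $K_j$ have more than one point. Put $s=\lceil\rho/\delta\rceil$.

\subsection{Large coordinates}

\begin{lemma}[Large coordinates]\label{lem:large}
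Let $U\subseteq B_2^n$ satisfy $w(U)^2\la s$. Let $a_1,\dots,a_{\bar m}$ be independent standard Gaussian vectors, where $s\le\bar m\le\delta^{-5}s$. With probability at least $0.99$,
$$
\frac1s\sum_{i\in I}\ip{a_i}{u}^2\la1\qquad\text{for all $u\in U$ and all $I$ with $|I|=s$.}
$$
\end{lemma}

\begin{proof}
For fixed $I$, the variable $\sup_{u\in U}(\sum_{i\in I}\ip{a_i}{u}^2)^{1/2}$ is a $1$-Lipschitz function of the $a_i$. By Chevet's inequality its mean is at most $w(U)+\sqrt s$. Apply Gaussian concentration and take a union bound over the at most $e^{6Ls}$ sets $I$.
\end{proof}

The set $U=\{(x-x_0)/4\delta:x\in K\}$ is a union of $|K_0|$ sets of mean width at most $w_\delta(K)/4\delta$. By Gaussian concentration, $w(U)^2\la w_\delta(K)^2/\delta^2+\log|K_0|\la s$. The lemma therefore provides $\tau\la\delta$ such that, for every $x\in K$,
\begin{equation}\label{eq:tails}
\text{the $s$ largest of the numbers $|\ip{a_i}{x-x_0}|$ have average at most $\tau$.}
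\end{equation}
In particular, the remaining numbers are at most $\tau$.

\subsection{Chaining}\label{s:chaining}

Let $\rho\ge1$, and take $m=\lceil\rho/\delta^2\rceil$ independent Gaussian normals. Then $\E d_A=d$. The increment $d_A(x_j,y_j)-d_A(x_{j+1},y_{j+1})$ is an average of $m$ independent variables that are bounded by $1$ and have variance at most $C\e_j$. We apply Bernstein's inequality and a union bound based on \eqref{eq:links}. With probability at least $0.99$, all these increments differ from their means by
$$
\la\sqrt{\frac{\e_j\cdot\rho/\e_j}{m}}+\frac{\rho}{\e_jm}\le2\delta .
$$
Summing over $j$ gives $|d_A(x_0,y_0)-d(x_0,y_0)|\la\delta$.

In the same way, with probability at least $0.99$, each $x_0\in K_0$ has $\la\delta m$ indices with $|\ip{a_i}{x_0}|\le\tau$. By \eqref{eq:tails}, at most $s$ further hyperplanes separate $x$ from $x_0$. Thus $d_A(x,x_0)\la\delta$, and the tessellation has accuracy $\la\delta$.

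Now let $m$ be as in Theorem~\ref{thm:random}. Apply the above with $\delta'=\delta/L^C$ and $\rho=m\delta'^2$. It shows that the median of $\sup_{x,y}|d_A-d|$ is at most $\delta/2$. Replacing one hyperplane changes this supremum by at most $1/m$, so the bounded differences inequality completes the proof. \qed

\section{Convex sets in an affine chart}\label{s:chart}

Let $K$ be as in Theorem~\ref{thm:main}, and fix $e\in K$. Then $\ip xe\ge1/2$ on $K$. The map $x\mapsto\tilde x=x/\ip xe-e$ takes $K$ to a convex subset of $e^\perp=\R^{n-1}$ that contains $0$ and lies in the ball of radius $2$. The identity
$$
\tilde x-\tilde z=\frac{x-z}{\ip xe}+\Big(\frac1{\ip xe}-\frac1{\ip ze}\Big)z
$$
shows that $|\tilde x-\tilde z|\le6|x-z|$. It also shows that the image of $K\cap(z+4\delta B_2^n)$, translated by $-\tilde z$, has mean width at most $2w_\delta(K)+16\delta$. The inverse map is $1$-Lipschitz.

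In Sections~\ref{s:chart}--\ref{s:lower} we identify $K$ with its image, and $|\cdot|$ refers to the chart. We keep the notation $d$, $N$, $K_j$, $x_j$ for the objects defined on the sphere, and we write $\tilde N$ for packing numbers in the chart. Thus
$$
\frac{|x-y|}{6\pi}\le d(x,y)\le\frac{|x-y|}2,\qquad \tilde N(R,6\e)\le N(R,\e)\le\tilde N(6R,\e).
$$
Linear hyperplanes become affine hyperplanes $\{\ip ax=b\}$. A Haar distributed hyperplane corresponds to independent standard Gaussian $a$ and $b$, so
\begin{equation}\label{eq:crofton}
d(x,y)=\E f_{x,y}(a),\qquad\text{where } f_{x,y}(a)=|\Phi(\ip ax)-\Phi(\ip ay)|.
\end{equation}

For $R>0$ let $T_R=(K-K)\cap RB_2^{n-1}$. Choose $u_1,u_2,\ldots\in T_R$ in turn, with $u_j$ as far as possible from $E_{j-1}=\operatorname{span}(u_1,\dots,u_{j-1})$. Call these distances $h_1\ge h_2\ge\cdots$ the {\em heights} of $T_R$.

\begin{lemma}[Heights]\label{lem:heights}
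(a) For $D\ge1$, the set $K$ contains a translate of the parallelepiped $\frac1D\sum_{j\le D}[0,u_j]$. Consequently $\tilde N(R,\e)\ge\prod_{j\le D}h_j/(2D\e)$ for all $\e>0$.

(b) If exactly $D$ heights exceed $\e$, then $T_R$ lies within distance $\e$ of $E_D$, and every $4\e$-separated subset of $T_R$ has at most $\prod_{j\le D}(3Dh_j/\e)$ points.
\end{lemma}

\begin{proof}
(a) Each segment $[0,u_j]$ has a translate in $K$. Average these translates. The resulting parallelepiped has diameter at most $R$ and volume $\prod(h_j/D)$, while a ball of radius $\e$ in $\R^D$ has volume at most $(2\e)^D$.

(b) The first claim holds because $h_{D+1}\le\e$. In the Gram--Schmidt basis, the projection of $T_R$ onto $E_D$ lies in $\prod[-h_j,h_j]$. Cover this box by at most $\prod(3Dh_j/\e)$ cubes of side $\e/D$. Two points of $T_R$ that project into the same cube are at distance at most $3\e$.
\end{proof}

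\section{Proof of the upper bound by parallel families}\label{s:upper}

Since $K$ contains an arc of length at least $4\delta$, we have $w_\delta(K)\ge c\delta$. So there is an admissible $\rho$ of order $\delta^2M(K,\delta)+w_\delta(K)^2/\delta$. It remains to reach accuracy $\la\delta$ with at most $2\rho/\delta^2$ hyperplanes, for every admissible $\rho$. Section~\ref{s:chaining} does this for $\rho\ge1$, so assume that $\delta\le\rho<1$. Choose $J$ with $4\rho\le\e_J<8\rho$. Then $\log|K_J|\le CL^2$.

\subsection{A large sample of directions}

Let $a_1,\dots,a_{\bar m}$ be independent standard Gaussian vectors in $\R^{n-1}$, where $\bar m=\lceil\delta^{-4}\rceil$. We regard functions of $a$ as vectors indexed by this sample. By Hoeffding's inequality and \eqref{eq:crofton}, with probability at least $0.99$,
\begin{equation}\label{eq:sample}
\Big|\frac1{\bar m}\sum_if_{x,y}(a_i)-d(x,y)\Big|\le\delta,\qquad x,y\in K_0 .
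\end{equation}
Apply Lemma~\ref{lem:large} to the set consisting of the vectors $(x-x_0)/24\delta$ and the normalized differences $x_j-x_{j+1}$. We obtain \eqref{eq:tails} in the chart. We also obtain, for all probability weights $p=(p_i)$ with $p_i\le4/s$,
\begin{equation}\label{eq:linknorm}
\sum_ip_i\ip{a_i}{x_j-x_{j+1}}^2\la\e_j^2,\qquad x\in K,\ j\ge0 .
\end{equation}

\subsection{Approximation by few functions}

\begin{lemma}[Approximating space]\label{lem:space}
With probability at least $0.9$ there is a space $V$ of functions on the sample, containing the constants, such that $\dim V\la\rho^2/\delta^2$ and the following holds. If probability weights $p$ give every function in $V$ the same mean as the uniform weights, then each $f_{x,y}$ with $x,y\in K_J$ is at distance $\la\rho$ from $V$ in $L_2(p)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:packing}(b) gives $\log\tilde N(4,24\rho)\le CL^2$. By Lemma~\ref{lem:heights}(a), the height of $T_4=K-K$ with index $\lceil CL^2\rceil$ is $\la\rho$. So there is an orthogonal projection $Q$ of rank $\la1$ such that $|z-Qz|\la\rho$ for all $z\in K-K\supseteq K$.

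Fix a power of two $R\in[\rho,4]$, and consider the pairs $x,y\in K_J$ with $R/2<|x-y|\le R$. Every pair of distinct points arises for some $R$. Put
$$
\e=(\rho^2R)^{1/3},\qquad\eta=16L^5\e/R .
$$
By Lemma~\ref{lem:packing}(a), $\tilde N(R,24\e)\le C(\e/\delta)^2$. Let $D$ be the number of heights of $T_R$ that exceed $L^5\e$. Then $D\le3L$, since otherwise Lemma~\ref{lem:heights}(a) with $\lceil3L\rceil$ factors would give $\tilde N(R,24\e)\ge\delta^{-3}$. Let $P$ be the orthogonal projection onto $E_D$. For $z\in K$ we have $Rz/4\in T_R$, and hence $|z-Pz|\le\eta$.

{\em Counting directions.} By the two parts of Lemma~\ref{lem:heights}, a $4L^5\e$-separated subset of $T_R$ has at most
$$
(144D^2/L^5)^D\,\tilde N(R,24\e)\le C(C/L^3)^D(\e/\delta)^2
$$
points. Let $\Theta$ be a maximal $\eta$-separated set of directions $(x-y)/|x-y|$ of our pairs. Consider the points $t\theta$, where $\theta\in\Theta$ and $t$ runs through $[R/4,R/2]$ in steps of $4L^5\e$. They lie in $T_R$, they are $4L^5\e$-separated, and there are at least $|\Theta|/\eta$ of them. Since $\e^3/R=\rho^2$, we get
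\begin{equation}\label{eq:Theta}
|\Theta|\la(C/L^3)^D\rho^2/\delta^2 .
\end{equation}

{\em Two events.} Consider the vectors $Px$, $x-Px$, $x-Qx$, $x-y$ and $(x-y)/|x-y|-\theta$, for all values of $R$. There are at most $e^{CL^2}$ of them. With probability at least $0.9$, each such vector $v$ satisfies $|\ip{a_i}{v}|\le CL|v|$ for all $i$, and each slab $\{a:|\ip a\theta|\le CL\eta\}$ contains a fraction $\la\eta$ of the sample. The second claim follows from Hoeffding's inequality, as $\eta\ge\delta$. We assume both events.

{\em The smooth factor.} Let $u=x-y$ and $z_t=y+tu$. Then
$$
F(a):=\Phi(\ip ax)-\Phi(\ip ay)=\ip au\int_0^1\varphi(\ip a{z_t})\,dt .
$$
On the sample,
$$
\varphi(\ip a{z_t})=\varphi(\ip a{Pz_t})+\varphi'(\ip a{Pz_t})\ip a{z_t-Pz_t}+O(L^2\eta^2).
$$
The remainder contributes $\la R\eta^2\la\rho$ to $F$. Replace $u$ by $Qu$, and replace $z_t-Pz_t$ by $Qz_t-Pz_t$. Replace $\varphi$ and $\varphi'$ by Taylor polynomials of degree $O(L^2)$, which are accurate to within $\delta$ on $[-CL,CL]$. These changes also cost $\la\rho$.

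So on the sample, $F$ is uniformly within $\la\rho$ of the space $W$ spanned by the products of a polynomial of degree $O(L^2)$ in $Pa$ and a polynomial of degree at most $2$ in $Qa$. We have $\dim W\la(CL^2)^D$.

{\em The sign.} Note that $f_{x,y}(a)=\sign\ip au\cdot F(a)$. Choose $\theta\in\Theta$ within $\eta$ of $u/|u|$. If $\sign\ip au\ne\sign\ip a\theta$ at a sample point, then $a$ lies in the slab of $\theta$, and $|F(a)|\le|\ip au|\le CL\eta R$.

Let $V$ be spanned by the constants, the indicators of the slabs, and the spaces $\sign\ip a\theta\cdot W$, for all $R$ and $\theta$. By \eqref{eq:Theta}, $\dim V\la\rho^2/\delta^2$. The weights $p$ give each slab mass $\la\eta$. Hence replacing $\sign\ip au$ by $\sign\ip a\theta$ costs $\la R\eta^{3/2}\la\rho$ in $L_2(p)$.
\end{proof}

Fix a sample for which \eqref{eq:tails}, \eqref{eq:sample}, \eqref{eq:linknorm} and Lemma~\ref{lem:space} hold.

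\subsection{Selection of directions}

We use the theorem of Lovett and Meka \cite{LM}, in the exact form that follows from theirs by compactness.

\begin{theorem}[Partial coloring]\label{thm:LM}
Let finitely many $v_l\in\R^q$ and $\lambda_l\ge0$ satisfy $\sum_le^{-\lambda_l^2/16}\le q/16$. Then there is $\chi\in[-1,1]^q$, with at least $q/2$ coordinates equal to $\pm1$, such that $|\ip\chi{v_l}|\le\lambda_l|v_l|$ for all $l$.
\end{theorem}

Put $k=32(\dim V+1)+\lceil\rho^2/\delta^2\rceil$. Then $k\ge s$ and $k\approx\rho^2/\delta^2$.

\begin{lemma}[Few directions]\label{lem:few}
There are probability weights $p_i\le4/k$, at most $k$ of them nonzero, such that
$$
\Big|\sum_ip_if_{x,y}(a_i)-d(x,y)\Big|\la\delta,\qquad x,y\in K_0 .
$$
\end{lemma}

\begin{proof}
We start from the uniform weights and shrink their support in rounds. Every round preserves the means of the functions in $V$ and the bound $p_i\le4/k$.

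Suppose that the support has size $S>k$. The set $I$ of indices with $0<p_i\le2/S$ has at least $S/2$ elements. Apply Theorem~\ref{thm:LM} in $\R^I$ to the vectors $(p_ig(a_i))_{i\in I}$, for the following functions $g$:
\begin{itemize}
\item a basis of $V$, with $\lambda=0$;
\item the differences between $f_{x,y}$, for $x,y\in K_J$, and their best approximations from $V$ in $L_2(p)$, with $\lambda=CL$;
\item the functions $f_{x_j,y_j}-f_{x_{j+1},y_{j+1}}$ for $j<J$, with $\lambda^2=C(L^2+\rho/\e_j)$.
\end{itemize}
By \eqref{eq:links}, we can choose $C$ so that $\sum e^{-\lambda^2/16}\le\dim V+1\le|I|/16$.

Replacing $\chi$ by $-\chi$ if necessary, we may assume that at least $|I|/4$ of its coordinates equal $-1$. Replace $p_i$ by $(1+\chi_i)p_i$ for $i\in I$. The support shrinks to at most $7S/8$, and the modified weights are at most $4/S$.

The mean of each $g$ changes by at most $\lambda\sqrt{2/k}\,\|g\|_{L_2(p)}$. For the second kind of function, $\lambda\|g\|_{L_2(p)}\la\rho$ by Lemma~\ref{lem:space}. For the third kind, $\|g\|_{L_2(p)}\la\e_j\le8\rho$ by \eqref{eq:linknorm}, so again $\lambda\|g\|_{L_2(p)}\la\rho$. Summing over $j$, the mean of every $f_{x_0,y_0}$ changes by $\la\rho/\sqrt k\le\delta$. There are at most $CL$ rounds, so \eqref{eq:sample} finishes the proof.
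\end{proof}

\subsection{Parallel families}

Put $m_0=\rho/\delta^2$. For each $i$ with $p_i>0$ choose $t_i$ independently and uniformly in $[0,1]$. The $i$-th family consists of the hyperplanes
$$
\{x:\ip{a_i}{x}=b\}\qquad\text{for all $b\in\R$ such that } m_0p_i\Phi(b)\in t_i+\mathbb Z .
$$
The number of its offsets $b$ in an interval $(\alpha,\beta)$ has mean $m_0p_i(\Phi(\beta)-\Phi(\alpha))$, and it takes at most two consecutive integer values. Its variance is therefore bounded both by $1$ and by its mean.

Let $m$ be the total number of hyperplanes, and let $Z(x,y)$ be the number of them separating $x$ from $y$. Then $\E m=m_0$ and $\E Z(x,y)=m_0\sum_ip_if_{x,y}(a_i)$. By Bernstein's inequality and union bounds, the following three statements hold together with positive probability.

\smallskip
(i) The variables $m$ and $Z(x,y)$, for $x,y\in K_J$, are within $\la\sqrt k\la\delta m_0$ of their means.

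(ii) For $j<J$, the increments $Z(x_j,y_j)-Z(x_{j+1},y_{j+1})$ are within $\la\delta m_0$ of their means. Indeed, the $i$-th family contributes a signed count over at most two intervals, of total length at most $|\ip{a_i}{x_j-x_{j+1}}|+|\ip{a_i}{y_j-y_{j+1}}|$. By \eqref{eq:linknorm} the total variance is $\la m_0\e_j$. By \eqref{eq:links} the deviation is $\la\sqrt{m_0\rho}+\rho/\e_j\le2\delta m_0$.

(iii) For each $x_0\in K_0$, the number of hyperplanes with $|b-\ip{a_i}{x_0}|\le\tau$ is $\la\delta m_0$. Indeed, its mean is at most $\tau m_0$, and $\log|K_0|\la\delta m_0$.
\smallskip

Statements (i) and (ii) and Lemma~\ref{lem:few} give $|Z(x_0,y_0)/m_0-d(x_0,y_0)|\la\delta$. It remains to bound $Z(x,x_0)$. The $s$ families with the largest values of $|\ip{a_i}{x-x_0}|$ contribute at most
$$
\sum_i\big(1+m_0p_i|\ip{a_i}{x-x_0}|\big)\le s+4m_0\tau\la\delta m_0,
$$
by \eqref{eq:tails}. The contribution of the other families is bounded by (iii). Since $|m-m_0|\la\delta m_0$, the arrangement has accuracy $\la\delta$ and at most $2m_0$ hyperplanes. This proves the upper bound in Theorem~\ref{thm:main}. \qed

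\section{Proof of the lower bound by finite differences}\label{s:lower}

We begin with a counting argument that holds for arbitrary sets and every $\delta>0$.

\begin{lemma}[Counting cells]\label{lem:count}
If $4\delta\le\e\le2$, then $\log N(4\e,\e)\le C\e\log(4/\e)\,m(K,\delta)$.
\end{lemma}

\begin{proof}
Points of the sphere at distance at least $\e$ have $d>\delta$, so their sign vectors differ. The sign vectors of a set of diameter at most $4\e$ lie in a Hamming ball of radius $3\e m$. The logarithm of the size of this ball is at most $C\e m\log(4/\e)$.
\end{proof}

\begin{remark}[The conjectured lower bound]\label{rem:conj}
Let $H=\sup_{0<\delta\le1}\delta^2m(K,\delta)$, so that $H\ge1$. Lemma~\ref{lem:count} and \eqref{eq:submult} give $\log N(2,\e)\le CH\e^{-1}\log(4/\e)$. Dudley's inequality then yields $w(K)^2\le CH$ for every $K\subseteq S^{n-1}$.
\end{remark}

Now let $K$ be as in Theorem~\ref{thm:main}, viewed in the chart. Fix a $\delta$-uniform tessellation by hyperplanes $H_1,\dots,H_m$. Some hyperplane separates two points of $K$. By convexity it separates arbitrarily close points of $K$, so
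\begin{equation}\label{eq:trivial}
m\ge1/\delta .
\end{equation}

\subsection{Finite differences}

Let $\sigma(x)\in\{-1,1\}^m$ be the sign vector of $x$. Equip $\R^m$ with the inner product $(v,v')=\frac1m\sum_iv_iv_i'$, so that $(\sigma(x),\sigma(y))=1-2d_A(x,y)$. Put
$$
q=2\lceil3L\rceil,\qquad c_l=(-1)^l2^{-q}\binom ql,\qquad v(x,u)=\sum_{l=0}^qc_l\,\sigma(x+lu).
$$
Then $\sum c_l=0$, $\sum|c_l|=1$ and $2^{-q}\le\delta^4$. We call $[x+\frac q2u,\,x+(\frac q2+1)u]$ the {\em middle step} of $v(x,u)$.

\begin{lemma}[Finite differences]\label{lem:diff}
(a) The coordinates of $v=v(x,u)$ satisfy $|v_i|\le1$. They vanish unless $H_i$ separates $x$ from $x+qu$. If $H_i$ separates the ends of the middle step, then $|v_i|\ge1/q$.

(b) If $[x,x+qu]$ and $[y,y+qu']$ lie in $K$ and $|x-y|\ge Cq(|u|+|u'|)$, then $|(v(x,u),v(y,u'))|\le4\delta$.

(c) If $[x,x+(q+1)u]\subseteq K$, $q|u|\le c$ and $0\le\beta\le1$, then $\big|\sum_lc_l\,d_A(x+lu,x+(l+\beta)u)\big|\le2\delta$.
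\end{lemma}

\begin{proof}
(a) A hyperplane changes sign at most once along a segment. If it does so between $l$ and $l+1$, then $|v_i|=2^{1-q}\binom{q-1}l$.

For the other parts, note that $|\sum_lc_lf(l|u|)|\le2^{-q}|u|^q\sup|f^{(q)}|$. By Cauchy's estimates this is at most $\delta$ if $f$ is holomorphic and bounded by $C$ in the disc $|t|\le2q|u|$. Write $\hat u=u/|u|$.

(b) Let $y'=y+l'u'$, and let $\iota$ be the map from the chart to the sphere. Then
$$
d(x+t\hat u,y')=\tfrac2\pi\arcsin\big(\tfrac12\sqrt{\psi(t)}\big),\qquad\psi(t)=\sum_j\big(\iota(x+t\hat u)-\iota(y')\big)_j^2 .
$$
The map $t\mapsto\iota(x+t\hat u)$ is holomorphic with bounded derivative for $|t|\le1/10$. Also $|x-y'|^2/36\le\psi(0)\le1$. Hence $|\psi(t)-\psi(0)|\le\psi(0)/2$ for complex $|t|\le c|x-y'|$, and the distance is holomorphic and bounded there. Thus $|\sum_lc_ld(x+lu,y')|\le\delta$. Replace $d$ by $d_A$ and sum over $l'$.

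(c) Along a line, $d$ is the increment of a function $\frac1\pi\arctan((t-t_0)/\kappa)$ with $\kappa\ge1$. This function is holomorphic and bounded in the strip $|\operatorname{Im}t|\le1/2$.
\end{proof}

\subsection{Many points at one scale}

\begin{lemma}[One scale]\label{lem:one}
If $\e\ge4\delta$ and $\log N(4\e,\e)\ge L^2/2$, then $m\ga\delta^{-2}\e\log N(4\e,\e)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count} we may assume that $\e\ge L^4\delta$. Take $S\subset K$ with $|S|=N(4\e,\e)$ and with all distances in the chart between $\e$ and $24\e$. Fix distinct $p,p'\in S$ and a small absolute constant $\eta$. For $z\in S$, the segment
$$
\gamma_z(t)=p+\eta(z-p)+t(p'-p),\qquad0\le t\le1/2,
$$
lies in $K$. Any line passes within $\eta\e/4$ of at most $C$ of the points $\gamma_z(0)$. So there is $S'\subseteq S$ with $|S'|\ge|S|/C$ whose segments are at mutual distance at least $\eta\e/4$.

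Let $I$ be the set of hyperplanes that separate $p$ from $p'$. Then $|I|\le C\e m$. At least $(\e/24\pi-\delta)m$ hyperplanes separate $\gamma_z(1/8)$ from $\gamma_z(3/8)$. Those outside $I$ must separate $\gamma_z(t)$ from $p+t(p'-p)$ for $t=1/8$ or $t=3/8$, so there are at most $(24\eta\e+2\delta)m$ of them. If $\eta$ is small, at least $c\e m$ hyperplanes of $I$ remain.

Divide $[1/8,3/8]$ into $C_1q$ equal steps, where $C_1$ is a large integer constant. One of the steps is crossed by at least $c\e m/q$ hyperplanes of $I$. Let $v_z$ be the finite difference along $\gamma_z$ that has this step as its middle step. Let $P$ be the coordinate projection onto $I$. By Lemma~\ref{lem:diff},
$$
(v_z,v_z)\le1,\qquad(Pv_z,Pv_z)\ge\alpha:=c\e/q^3,\qquad|(v_z,v_{z'})|\le4\delta\quad\text{for distinct }z,z'\in S'.
$$

Put $r=\lfloor\log|S'|/2L\rfloor\ge1$, so that $|S'|\ge\delta^{-2r}$. Then
$$
2|S'|^2(4\delta)^{2r}\ge\sum_{z,z'}(v_z,v_{z'})^{2r}=\Big\|\sum_zv_z^{\otimes2r}\Big\|^2\ge\Big\|\sum_z(Pv_z)^{\otimes2r}\Big\|^2\ge\frac{|S'|^2\alpha^{2r}}{\binom{|I|+r-1}r}.
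$$
In the last step we view the tensor as a positive semidefinite operator on the symmetric $r$-tensors over $\R^I$, and compare its Hilbert--Schmidt norm with its trace. It follows that $1+|I|/r\ge c\alpha^2/\delta^2$. The right side exceeds $2$ because $\e\ge L^4\delta$. Hence $\e m\ga r\e^2/\delta^2$, as required.
\end{proof}

\subsection{Two scales}

\begin{lemma}[Two scales]\label{lem:two}
If $4\delta\le\e\le R$ and $N(R,\e)\ge(\e/\delta)^2$, then $m\ga\delta^{-2}\e^{3/2}R^{-1/2}$.
\end{lemma}

We first set up the proof. The set $T_{6R}$ contains $(\e/\delta)^2$ points that are $\e$-separated. Let $u_j$ and $h_j$ be its vectors and heights, and put $r=h_1\in[\e,6R]$. Let $D$ be the smaller of $\lceil2L\rceil$ and the number of heights exceeding $\e/4$. Then
\begin{equation}\label{eq:volume}
\prod_{j\le D}(12Dh_j/\e)\ge(\e/\delta)^2 .
\end{equation}
If $D<\lceil2L\rceil$, this is Lemma~\ref{lem:heights}(b). Otherwise it holds because every factor exceeds $3$ and $\e\le1$.

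By Lemma~\ref{lem:heights}(a), there is $x_*$ such that the map
$$
\Psi(\xi)=x_*+L^{-3}\sum_{j\le D}\xi_ju_j
$$
takes $[-L,L]^D$ into $K$. Its linear part $\Psi_0$ satisfies $|\Psi_0\zeta|\le r$ on this cube. In the coordinates $\xi$, we write the sign of $H_i$ as $\sign(\ip{a_i}{\xi}-b_i)$ with $|a_i|=1$. Hyperplanes whose sign is constant on $\Psi(\R^D)$ contribute nothing below, and we ignore them. Put $t=\e/(L^{10}r)\le L^{-10}$. Call an ordered pair $(i,j)$ {\em close} if
$$
|b_i|\le1\qquad\text{and}\qquad\min_{\pm}\big(|a_i\pm a_j|+|b_i\pm b_j|\big)\le t .
$$
Let $\mathcal E$ be the number of close pairs divided by $m^2$.

Below, $\xi,\zeta,\xi',\zeta'$ are independent standard Gaussian vectors in $\R^D$. Let $G$ be the event that all their coordinates are at most $L/2$ in absolute value. Then $\PP(G^c)\le\delta^3$, and on $G$ all the segments we use lie in $K$.

\begin{lemma}[Few close pairs]\label{lem:fewpairs}
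One has $\mathcal E\le C\delta^2/t^2$.
\end{lemma}

\begin{proof}
Let $\lambda=L^3t$, $v=v(\Psi\xi,\lambda\Psi_0\zeta)$ and $v'=v(\Psi\xi',\lambda\Psi_0\zeta')$. By independence,
$$
\E(v,v')^2=m^{-2}\sum_{i,j}(\E v_iv_j)^2 .
$$
Let $(i,j)$ be close. Reversing the sign of $H_j$ does not affect the right side, so assume that $|a_i-a_j|+|b_i-b_j|\le t$. Since $|b_i|\le1$, the hyperplane $H_i$ crosses the middle step with probability at least $c\lambda$. Hence $\E v_i^2\ge c\lambda/q^2\ge cLt$.

At each point $\xi+l\lambda\zeta$, the two hyperplanes have different signs with probability at most $Ct$. To see this, note that a change of sign requires
$$
|\ip{a_i+a_j}{\xi+l\lambda\zeta}-b_i-b_j|\le|\ip{a_i-a_j}{\xi+l\lambda\zeta}|+t,
$$
and that the two inner products are independent. Thus $\E|v_i-v_j|\le Ct$, and so $\E v_iv_j\ge t$. We conclude that $t^2\mathcal E\le\E(v,v')^2$.

On $G$, both steps have length at most $\lambda r=\e/L^7$. By Lemma~\ref{lem:diff}(a), $(v,v)$ and $(v',v')$ are at most $q\lambda r+\delta\le\e$, so $|(v,v')|\le\e$. By Lemma~\ref{lem:diff}(b), $|(v,v')|\le4\delta$ unless $|\Psi\xi-\Psi\xi'|\le\e/L^5$. The density of $\xi-\xi'$ is at most $1$, so the last event has probability at most
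$$
\prod_{j\le D}\frac{2\e/L^5}{L^{-3}h_j}\le\prod_{j\le D}\frac{\e}{12Dh_j}\le\frac{\delta^2}{\e^2},
$$
by \eqref{eq:volume}. Therefore $\E(v,v')^2\le C\delta^2$.
\end{proof}

\begin{lemma}[Many close pairs]\label{lem:manypairs}
Let $\mu=t/L^3$ and $h=L^7\delta^2m/r$. If $h<\mu$, then $\mathcal E\ge c\delta^2\mu/h^2$.
\end{lemma}

\begin{proof}
Let $\mu'$ be uniform in $[\mu,2\mu]$ and independent of $\xi,\zeta$. Consider the disjoint segments
$$
\Sigma_l=\{\xi/L+y\zeta:\ l\mu'\le y\le l\mu'+h\},\qquad l=0,\dots,q,
$$
and put $B_i=\sum_lc_l\mathbf 1\{H_i\text{ separates the ends of }\Sigma_l\}$. By Lemma~\ref{lem:diff}(c), $|\frac1m\sum_iB_i|\le2\delta$ on $G$. Thus
\begin{equation}\label{eq:B}
m^{-2}\sum_{i,j}\E B_iB_j\le5\delta^2 .
\end{equation}
We bound the terms of this sum from below.

{\em Diagonal terms.} The component of $\Psi_0\zeta$ along $u_1$ is Gaussian with standard deviation at least $r/L^3$. So with probability at least $c$, the event $G$ holds and $\Psi(\Sigma_{q/2})$ has length at least $hr/L^3=L^4\delta^2m$. By \eqref{eq:trivial} this length is at least $L^4\delta$. Hence at least $cL^4\delta^2m^2$ hyperplanes cross $\Sigma_{q/2}$. They cross no other $\Sigma_l$, so for them $|B_i|\ge1/(q+1)$. It follows that
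$$
m^{-2}\sum_i\E B_i^2\ge cL^2\delta^2 .
$$

{\em Close pairs.} In the expansion of $B_iB_j$, the terms with $l=l'$ are nonnegative. For $l\ne l'$ we bound the probability that $H_i$ crosses $\Sigma_l$ and $H_j$ crosses $\Sigma_{l'}$. Condition on $\zeta$ and on the component of $\xi$ orthogonal to $\zeta$. This fixes the line and the two crossing points. The event then confines $\mu'$ to an interval of length $2h$. Given $\mu'$, it confines $\ip\xi\zeta/|\zeta|$ to an interval of length $hL|\zeta|$. So its probability is at most $2L\sqrt D\,h^2/\mu$. Therefore $\E B_iB_j\ge-L^2h^2/\mu$.

{\em Other pairs.} We claim that $|\E B_iB_j|\le\delta^3$ if $(i,j)$ is not close. We may assume that $\ip{a_i}{a_j}\ge0$. Outside an event of probability at most $\delta^4$,
$$
|\ip{a_i}{\zeta}|\le L,\qquad|\ip{a_j}{\zeta}|\le L,\qquad|\ip{a_i}{\xi/L}|\le\tfrac12,\qquad|\ip{a_i-a_j}{\xi/L}|\le|a_i-a_j| .
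$$
If these inequalities hold and $B_iB_j\ne0$, then $|b_i|\le1$ and $|b_i-b_j|\le|a_i-a_j|+CL^2\mu$. When $|a_i-a_j|\le t/3$, this would make the pair close, so the claim holds in that case.

Suppose that $|a_i-a_j|>t/3$. Condition on $\zeta$, $\mu'$ and $\ip{a_i}{\xi}$, which determine $B_i$. Then $Y=\ip{a_j}{\xi/L}$ is Gaussian with standard deviation $\kappa\ge t/5L$. Moreover, $B_j=\sum_lc_lF(Y+l\beta)$, where $0\le F\le1$ and $\beta=\mu'\ip{a_j}{\zeta}$. Move the finite difference onto the density of $Y$, and use $\|\varphi^{(q)}\|_{L_1}\le\sqrt{q!}$. When $|\ip{a_j}{\zeta}|\le L$, the conditional mean of $B_j$ is therefore at most
$$
2^{-q}\big(|\beta|\sqrt q/\kappa\big)^q\le2^{-q}\big(10\sqrt q/L\big)^q\le\delta^4
$$
in absolute value. This proves the claim.

Inserting the three estimates into \eqref{eq:B} gives $cL^2\delta^2-\mathcal EL^2h^2/\mu-\delta^3\le5\delta^2$, and the lemma follows.
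\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
If $h<\mu$, the last two lemmas give $h^2\ge c\mu t^2$, so $h\ga t^{3/2}$. If $h\ge\mu$, the same bound holds because $t\le1$. Hence
$$
\delta^2m\approx hr\ga rt^{3/2}\approx\e^{3/2}r^{-1/2}\ga\e^{3/2}R^{-1/2}.\qedhere
$$
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:main}}

Fix $\e$ and $R$ for which the logarithm in \eqref{eq:M} is positive. If $\log N(R,\e)\le L^3$, then Lemma~\ref{lem:two} shows that the corresponding term of $M(K,\delta)$ is $\la m$. Otherwise, \eqref{eq:submult} yields $\e'\ge\e$ with
$$
\log N(4\e',\e')\ge\frac{\log N(R,\e)}{2L}\ge\frac{L^2}2 .
$$
Lemma~\ref{lem:one} then gives $m\ga\delta^{-2}\e\log N(R,\e)$, which suffices because $\e\le R$. \qed

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:caps}]
Only $R\le2r$ matters in \eqref{eq:M}. For such $R$, volume comparison gives $(cR/\e)^{n-1}\le N(R,\e)\le(CR/\e)^{n-1}$. Put $\e_R=R(\delta/R)^{2/(n+1)}$. The logarithm in \eqref{eq:M} is at most $(n+1)\log_+(C\e_R/\e)$. So the supremum over $\e$ is at most
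$$
Cn\,\e_R^{3/2}R^{-1/2}=CnR(\delta/R)^{3/(n+1)},
$$
which is nondecreasing in $R$. The choice $R=r$, $\e=c\e_r$ gives a matching lower bound, and it is allowed because $r\ge C\delta$. Finally, $\delta^{-3}w_\delta(K)^2\le16n/\delta\le CM(K,\delta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:width}]
The set $K$ lies in a cap of radius $1/2$. Add a point of this cap so that the diameter is at least $4\delta$, and pass to the closed convex hull on the sphere. The new set $K'$ has diameter at most $1$, and $w(K')\le Cw(K)$.

For $\e\ge4\delta$, Sudakov's inequality and volume comparison give $\log N(2,\e)\le C\min\{w(K)^2/\e^2,\ nL\}$ for $K'$. Also $w_\delta(K')\le C\min\{w(K),\ \delta\sqrt n\}$. Theorem~\ref{thm:main} now yields
$$
m(K,\delta)\la\min\{\delta^{-3}w(K)^2,\ \delta^{-2}\sqrt n\,w(K)\}.
$$
If $n\ge L$, this is the claim, since $\delta^{3/(n+1)}\ge e^{-3}$. If $n<L$, apply Corollary~\ref{cor:caps} to the cap containing $K$, and use $w(K)\ge c$.

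For the converse, take a cap of radius $r=w/(4\sqrt n)$ if $r\ge C\delta$. Otherwise take a cap of radius $C\delta$ in a subsphere of dimension $\lfloor cw^2/\delta^2\rfloor$. In both cases the mean width is at most $2w$, and Corollary~\ref{cor:caps} gives the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reg}]
The upper bound on $m^*$ follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:packing}(c). For the lower bound, we have $m^*\ga M(K,\delta)$, and $m^*\ge1/\delta$ by \eqref{eq:trivial}. Let $\e$ run over the numbers $2^{-j}\cdot8\delta$ that are at least $4\delta/\sqrt n$. Lemma~\ref{lem:count} with accuracy $\min\{\delta,\e/4\}$, together with \eqref{eq:submult}, gives
$$
\e^2\log N(8\delta,\e)\le C\log(n/\delta)\,\delta^3m^* .
$$
Dudley's inequality gives $w_\delta(K)\le C\delta+C\sum_\e\e\sqrt{\log N(8\delta,\e)}$. Hence $\delta^{-3}w_\delta(K)^2\le C\log^3(n/\delta)\,m^*$.
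\end{proof}

\begin{remark}[The role of small scales]\label{rem:examples}
In the chart, let $K=\frac14B_1^{n-1}+\delta B_2^{n-1}$. Sudakov's inequality for $B_1^{n-1}$ gives $M(K,\delta)\le C\delta^{-3}\log n$. Suppose that $m\le\delta^2(n-1)$, and let $P$ be the orthogonal projection onto the span of the $m$ normals. Some basis vector satisfies $|Pe_j|\le\delta$. Then $(e_j-Pe_j)/4$ lies in $K$, is far from $0$, and is not separated from $0$. So $m(K,\delta)>\delta^2(n-1)$, and the last term in Theorem~\ref{thm:main} cannot be dropped.

On the other hand, let $K$ be the sum of a segment $[0,e_1/2]$ and the ball of radius $\delta/10$ orthogonal to it. Hyperplanes orthogonal to the segment give $m(K,\delta)\le C/\delta$, although $\delta^{-3}w_\delta(K)^2$ is of order $n/\delta$.
\end{remark}

\end{document}
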